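\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Wilson loops in the abelian lattice Higgs model, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forsstr\"om, Lenells, and Viklund showed that Wilson loop expectations in the fixed length
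$\Z_n$ lattice Higgs model on $\Z^4$ are given to leading order by an expectation in the
$\Z_n$ model. We give a short and elementary proof. One observable is turned into the other,
one edge of the loop at a time, and each step is estimated by a cancellation in a finite sum.
The resulting error bound is smaller than the original one, and does not depend on the length
of the loop or on its number of corners.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Lattice gauge theories go back to Wegner~\cite{Wegner} and Wilson~\cite{Wilson}, and their
basic observables are the Wilson loops. For finite structure groups at low temperature, the
leading order of a Wilson loop expectation was found in~\cite{Chatterjee,Cao,FLV22}. It is
produced by the smallest defects of the gauge field, the minimal vortices, that sit on edges
of the loop.

When a Higgs field is added, the cost of a minimal vortex depends on the field around it.
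Forsstr\"om, Lenells, and Viklund~\cite{FLV} proved that, for large hopping parameter, this
random environment may be taken to be the gradient of the $\Z_n$ (clock) model. The purpose of
this paper is to give a simpler proof of their result, for all $n\geq 2$, all simple loops, and
their whole range of parameters.

\subsection{Preliminary notation}

Let $G=\Z_n$ with $n\geq 2$, and let $\rho$ be a faithful one-dimensional representation of $G$.
We write $E_N$ and $P_N$ for the sets of edges and plaquettes of the box
$B_N=[-N,N]^4\cap\Z^4$. Each edge and each plaquette is listed once, with a reference
orientation.

A \emph{form} is an element $\sigma$ of $\Sigma_N\coloneqq G^{E_N}$, extended to reversed edges
by $\sigma_{-e}=-\sigma_e$. Its support $\supp\sigma$ is the set of $e\in E_N$ with
$\sigma_e\neq0$. The form equal to $g$ at $e$ and to $0$ elsewhere is denoted by $g\one_e$. For
a plaquette $p$, we let $(d\sigma)_p$ be the sum of $\sigma$ around the oriented boundary of
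$p$, and we call $p$ \emph{frustrated} if $(d\sigma)_p\neq 0$. A form is \emph{closed} if
$d\sigma=0$ on $P_N$, and $\Sigma_N^0$ is the set of closed forms.

\subsection{The model and its Wilson loops}

For $\beta,\kappa\in[0,\infty)$, the \emph{fixed length lattice Higgs model} is the probability
measure on pairs $(\sigma,\phi)\in\Sigma_N\times\rho(G)^{B_N}$ proportional to
\begin{equation}\label{eq:model}
\exp\Bigl(2\beta\sum_{p\in P_N}\re\rho\bigl((d\sigma)_p\bigr)
+2\kappa\sum_{e=(x,y)\in E_N}\re\bigl(\overline{\phi_y}\,\rho(\sigma_e)\,\phi_x\bigr)\Bigr).
\end{equation}
The factors $2$ match the normalization of~\cite{FLV}, where both orientations are summed over.
The gradient of the \emph{$\Z_n$ model} is the probability measure $\mu_{N,\infty,\kappa}$ on
$\Sigma_N^0$ proportional to $\exp(2\kappa\sum_{e\in E_N}\re\rho(\sigma_e))$. We write
$\langle\cdot\rangle_{\beta,\kappa}$ and $\langle\cdot\rangle_{\infty,\kappa}$ for the limits as
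$N\to\infty$ of expectations in these two models. The limits exist by Ginibre's
inequalities~\cite{Ginibre}. This is only needed to state the results, since our estimates hold
for every large $N$.

A \emph{simple loop} $\gamma$ is a closed oriented lattice path that uses no edge twice, in
either direction. Its length is $|\gamma|$, and $\gamma_c$ is the set of its \emph{corner
edges}, those that share a plaquette with another edge of $\gamma$. The associated \emph{Wilson
loop} is
\[
W_\gamma\coloneqq\prod_{e\in\gamma}\rho(\sigma_e).
\]

\subsection{Main results}

We begin with the group $\Z_2$, where the leading term has an exponential form.

\begin{theorem}\label{thm:Z2}
Let $G=\Z_2$, and suppose that $e^{-4\kappa}\leq 1/400$ and $3\beta\geq2\kappa$. Then every
simple loop $\gamma$ in $\Z^4$ satisfies
\[
\bigl|\langle W_\gamma\rangle_{\beta,\kappa}-\widetilde\Upsilon_{\gamma,\beta,\kappa}\bigr|
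\leq 4\cdot10^6\,e^{-4(\beta+\kappa/6)},
\]
where
\[
\widetilde\Upsilon_{\gamma,\beta,\kappa}\coloneqq
\Bigl\langle\exp\Bigl(-2|\gamma|e^{-24\beta-4\kappa}
\Bigl(1+\frac{|\{e\in\gamma\colon\sigma_e=1\}|}{|\gamma|}\,(e^{8\kappa}-1)\Bigr)\Bigr)
\Bigr\rangle_{\infty,\kappa}.
\]
\end{theorem}

For general $n$ we use the notation of~\cite{FLV}. For $c\geq 0$ and $g,t\in G$, let
$\varphi_c(g)\coloneqq e^{c(\re\rho(g)-1)}$ and
\[
\theta(t)\coloneqq
\frac{\sum_{g\in G}\rho(g)\varphi_\beta(g)^{12}\varphi_\kappa(g+t)^2}
     {\sum_{g\in G}\varphi_\beta(g)^{12}\varphi_\kappa(g+t)^2},
\qquad
\alpha_0(c)\coloneqq\sum_{g\neq0}\varphi_c(g)^2,
\qquad
\alpha_1(c)\coloneqq\max_{g\neq0}\varphi_c(g)^2 .
\]
Suppressing the dependence on $\beta$ and $\kappa$, put
\begin{gather*}
\alpha_2\coloneqq\alpha_0(\beta)\alpha_0(\kappa)^{1/6},
\qquad
\alpha_4\coloneqq\max_{t\in G}|\theta(t)-\theta(0)|,\\
\alpha_5\coloneqq1-\max_{g_1,\dots,g_6\in G}
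\biggl|\frac{\sum_{g\in G}\rho(g)\varphi_\kappa(g)^2\prod_{j=1}^6\varphi_\beta(g+g_j)^2}
            {\sum_{g\in G}\varphi_\kappa(g)^2\prod_{j=1}^6\varphi_\beta(g+g_j)^2}\biggr|,
\qquad
\varepsilon_1\coloneqq\frac{\alpha_2^6}{\alpha_5},
\qquad
\varepsilon_3\coloneqq\frac{\alpha_0(\kappa)\sqrt{\alpha_4}}{\alpha_2^3}.
\end{gather*}
Here $\alpha_5>0$, because each quotient is an average of all the values of $\rho$ with positive
weights.

\begin{theorem}\label{thm:main}
Let $G=\Z_n$ with $n\geq2$, let $\beta\geq0$, and suppose that $\alpha_0(\kappa)\leq1/400$.
Then every simple loop $\gamma$ in $\Z^4$ satisfies
\[
\bigl|\langle W_\gamma\rangle_{\beta,\kappa}-\Upsilon_{\gamma,\beta,\kappa}\bigr|
\leq10^6\,\varepsilon_1\,\alpha_0(\kappa)\bigl(\alpha_0(\beta)+\alpha_4\bigr),
\qquad\text{where }\;
\Upsilon_{\gamma,\beta,\kappa}\coloneqq
\Bigl\langle\,\prod_{e\in\gamma}\theta(\sigma_e)\Bigr\rangle_{\infty,\kappa}.
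\]
\end{theorem}

The two main theorems of~\cite{FLV} follow, in their original form.

\begin{corollary}[{\cite[Theorems 1.1 and 1.8]{FLV}}]\label{cor:FLV}
Suppose that $\beta_0,\kappa_0\geq0$ satisfy
\begin{enumerate}[label=\textnormal{[A\arabic*]}]
\item $\alpha_1(\beta_0)+4\alpha_0(\kappa_0)<1$,
\item\label{A2} $2^{1/3}\cdot5\,\alpha_0(\beta_0)\alpha_0(\kappa_0)^{1/6}<1$, and
\item\label{A3} $18^2\alpha_0(\kappa_0)(2+\alpha_0(\kappa_0))<1$.
\end{enumerate}
Let $\beta\geq\beta_0$ and $\kappa\geq\kappa_0$, let $\gamma$ be a simple loop in $\Z^4$, and
put $\nu\coloneqq1-2|\gamma|/(3|\gamma|-|\gamma_c|)$. Then
\begin{equation}\label{eq:FLVn}
\bigl|\langle W_\gamma\rangle_{\beta,\kappa}-\Upsilon_{\gamma,\beta,\kappa}\bigr|
\leq K'\Bigl(\alpha_2+\sqrt{|\gamma_c|/|\gamma|}\Bigr)^{\nu},
\qquad K'\coloneqq2\bigl(10^6\varepsilon_1(1+\varepsilon_3)\bigr)^{\nu}.
\end{equation}
If $n=2$ and $3\beta\geq2\kappa$, then also
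\begin{equation}\label{eq:FLV2}
\bigl|\langle W_\gamma\rangle_{\beta,\kappa}-\widetilde\Upsilon_{\gamma,\beta,\kappa}\bigr|
\leq200\Bigl(e^{-4(\beta+\kappa/6)}+\sqrt{|\gamma_c|/|\gamma|}\Bigr)^{2/7}.
\end{equation}
The constants $K'$ and $200$ do not exceed the explicit constants given in~\cite{FLV}.
\end{corollary}

\begin{remark}
Like the estimates of~\cite{FLV}, ours are additive, so they do not determine the perimeter law
constant at fixed $\beta$ and $\kappa$. We also do not claim that $K'$ is bounded uniformly in
$\beta$ and $\kappa$ when $n\geq3$.
\end{remark}

\subsection{Relation to other work}

The proof in~\cite{FLV} follows the plan of Chatterjee~\cite{Chatterjee}. It writes $W_\gamma$
as a sum over a spanning surface, enumerates vortices in order to discard all but the minimal
ones, resamples the non-corner edges, and applies a coupling of the two models. The resulting
bound grows with $|\gamma|$, and is interpolated with a separate bound for long loops.
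Forsstr\"om~\cite{F-lines} gave a second proof for rectangular loops, based on two couplings,
which also covers open paths. Adhikari~\cite{Adhikari} used a polymer decomposition and Poisson
approximation to treat non-abelian groups as well.

The shortest earlier route to results of this kind that we know of is the cluster expansion,
used by Forsstr\"om in~\cite{F-MF,F-pure}. It gives much finer information at fixed parameters.
In particular,~\cite{F-pure} proves a pure perimeter law for $\Z_2$ and straight paths or
rectangles, and indicates how to extend it to other finite abelian groups. That approach rests
on the convergence theorem for polymer expansions. To deduce Corollary~\ref{cor:FLV} from it,
one would still have to expand $\Upsilon_{\gamma,\beta,\kappa}$ and compare the two series.

The proof below needs no vortex enumeration, resampling, coupling construction, or cluster
expansion, and it treats corners and long loops like any others. It has two steps. First, we
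write $W_\gamma$ exactly as a product of factors $\rho(\sigma^*_e)$, each of which equals $1$
unless the cluster of $\sigma$ at $e$ frustrates a plaquette. Second, we replace these factors
one at a time by $\theta(\tau_e)$, where $\tau$ is an independent sample of the $\Z_n$ model. In
each replacement the first order terms cancel by symmetry. The errors are summable because
$|\theta|\leq1-\alpha_5$.

Several ingredients are borrowed. The role of minimal vortices comes from~\cite{Chatterjee},
and the function $\theta$ from~\cite{FLV}. The exchange of two independent configurations on a
cluster of their joint support underlies the coupling in~\cite{FLV} and the correlation bounds
in~\cite{F-decay,AC}, and is related to disagreement percolation~\cite{vdB}. Replacing one
factor at a time is Lindeberg's method~\cite{Lindeberg}. Lemma~\ref{lem:count} is a standard
percolation bound~\cite{Kesten}, and Lemma~\ref{lem:six} is known, see~\cite[Lemma~3.4.6]{Cao}.
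We prove both, so that the argument is complete as it stands.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects elementary facts about the model and about $\theta$.
Section~\ref{sec:vortices} describes minimal vortices and defines $\sigma^*$.
Section~\ref{sec:cancel} contains the cancellation, and Section~\ref{sec:proofs} the proofs of
the main results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standing assumptions}

From now on we fix $\beta$, $\kappa$, and a simple loop $\gamma=(e_1,\dots,e_\ell)$ in $B_N$.
The reference orientations are chosen to agree with $\gamma$ on its edges. We abbreviate
\[
h\coloneqq\varphi_\beta^2,\quad k\coloneqq\varphi_\kappa^2,\quad
a\coloneqq\alpha_0(\kappa),\quad b\coloneqq\alpha_0(\beta),\quad
q\coloneqq(1+a)^2-1,\quad \delta\coloneqq b+\alpha_4,\quad r\coloneqq1-\alpha_5,
\]
and assume that $a\leq1/400$. Then $2a\leq q\leq2.01a<1/150$. The functions $h$ and $k$ are
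even and equal $1$ at $0$. For $g\neq0$ we have $h(g)\leq\min(1,b)$.

\subsection{Unitary gauge}

Fix $\phi$ and write $\phi_x=\rho(\xi_x)$. The substitution
$\sigma_{(x,y)}\mapsto\sigma_{(x,y)}-\xi_x+\xi_y$ is a bijection of $\Sigma_N$ that preserves
$d\sigma$ and $W_\gamma$, and it removes $\phi$ from~\eqref{eq:model}. We may therefore compute
the expectation of $W_\gamma$ under the probability measure $\mu_{N,\beta,\kappa}$ on $\Sigma_N$
proportional to
\[
w(\sigma)\coloneqq\prod_{e\in E_N}k(\sigma_e)\prod_{p\in P_N}h\bigl((d\sigma)_p\bigr).
\]
The measure $\mu_{N,\infty,\kappa}$ is proportional to the same weight $w$, restricted to
$\Sigma_N^0$. If $\sigma$ frustrates at least $j$ plaquettes, the second product is at most
$b^j$.

\subsection{Connected sets of edges}

Two distinct edges are \emph{neighbors} if they lie in a common plaquette, and connectedness of
edge sets refers to this relation. An edge of $\Z^4$ lies in six plaquettes and has $18$
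neighbors. An edge of $E_N$ lies in at least three plaquettes of $P_N$, while two distinct edges
share at most one. Hence
\begin{equation}\label{eq:two}
\text{a closed form supported on at most two edges is zero.}
\end{equation}
We call two forms $\sigma,\sigma'$ \emph{separated} if no plaquette meets both of their
supports. In that case $d\sigma$ and $d\sigma'$ have disjoint supports, so
\begin{equation}\label{eq:factor}
w(\sigma+\sigma')=w(\sigma)w(\sigma'),
\quad\text{and $\sigma+\sigma'$ is closed if and only if $\sigma$ and $\sigma'$ are.}
\end{equation}

\begin{lemma}\label{lem:count}
For each $e\in E_N$, we have $\sum_{C}72^{-(|C|-1)}\leq2$, where the sum is over all connected
sets $C\subseteq E_N$ that contain $e$.
\end{lemma}

\begin{proof}
Declare $e$ open, and declare each other edge open independently with probability $1/36$. If
$|C|=m+1$, the open component of $e$ equals $C$ with probability at least
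$36^{-m}(35/36)^{18(m+1)}\geq36^{-m}2^{-(m+1)}$. These events are disjoint.
\end{proof}

\subsection{Properties of \texorpdfstring{$\theta$}{theta}}

For $t\in G$, let
\[
u(t)\coloneqq\sum_{g\neq0}h(g)^6k(g+t),
\qquad\text{so that}\qquad
\sum_{t\in G}u(t)\leq(1+a)b^6 .
\]
The definition of $\theta$ then reads
\begin{equation}\label{eq:theta}
\sum_{g\in G}\rho(g)h(g)^6k(g+t)=\bigl(k(t)+u(t)\bigr)\theta(t).
\end{equation}

\begin{lemma}\label{lem:theta}
For every $t\in G$,
\[
|\theta(t)|\leq r,\qquad k(t)\,|1-\theta(t)|\leq2u(t),\qquad|1-\theta(t)|\leq\delta .
\]
Moreover, $\alpha_5\leq|1-\theta(0)|\leq2a\min(1,b)^6$. In particular, $r\geq0.99$ and
$\varepsilon_1\geq1/2$.
\end{lemma}

\begin{proof}
For $g_1=\dots=g_6=-t$, the quotient in the definition of $\alpha_5$ equals $\rho(t)\theta(t)$.
This gives the first bound, and also $\alpha_5\leq|1-\theta(0)|$. By~\eqref{eq:theta},
\[
\bigl(k(t)+u(t)\bigr)\bigl(1-\theta(t)\bigr)=\sum_{g\neq0}\bigl(1-\rho(g)\bigr)h(g)^6k(g+t),
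\]
which gives the second. At $t=0$ it yields $|1-\theta(0)|\leq2u(0)\leq2a\min(1,b)^6\leq b$, and
the third bound follows from the definition of $\alpha_4$. For the last claim, recall that
$\alpha_2^6=ab^6$.
\end{proof}

\section{Minimal vortices}\label{sec:vortices}

A minimal vortex is a plaquette configuration $d(g\one_f)$ with $g\neq0$. The only geometric
fact we need is that every other defect is larger.

\begin{lemma}\label{lem:six}
Let $\sigma$ be a finitely supported form on $\Z^4$ with $d\sigma\neq0$. Then $\sigma$
frustrates at least six plaquettes. If it frustrates exactly six, then $d\sigma=d(g\one_f)$ for
some edge $f$ and some $g\neq0$.
\end{lemma}

\begin{proof}
Call a hyperplane $\{x_i=c\}$, $c\in\Z$, \emph{active} if it contains a frustrated plaquette.
Let $H$ be active, and view its plaquettes as the bonds of the dual cubic lattice, whose
vertices are the cubes of $H$. Since $d\sigma$ sums to zero over the oriented faces of a cube,
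no dual vertex meets exactly one frustrated bond. So the frustrated bonds contain a cycle. A
cycle has at least four bonds and uses at least two directions, and plaquettes of $H$ dual to
two different directions lie in two further, distinct hyperplanes.

Thus there are at least three active hyperplanes, each containing at least four frustrated
plaquettes. Every plaquette lies in exactly two hyperplanes, so at least $3\cdot4/2=6$
plaquettes are frustrated.

If exactly six are, then an active $H$ contains exactly four. These form a dual $4$-cycle, so
they are the four plaquettes of $H$ around some edge $f$. Choose $g$ such that
$\sigma'\coloneqq\sigma-g\one_f$ does not frustrate one of them. Then $\sigma'$ frustrates at
most three plaquettes of $H$, and hence none, by the first paragraph. Outside $H$ it frustrates
at most $2+2<6$ plaquettes. Therefore $d\sigma'=0$.
\end{proof}

We use this to remove from a configuration the parts that a Wilson loop cannot see.

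\begin{definition}
The \emph{clusters} of $\sigma\in\Sigma_N$ are its restrictions to the connected components of
$\supp\sigma$. If a cluster $\eta$ satisfies $d\eta=d(g\one_f)$ for some $f\in E_N$ and
$g\in G$, possibly $g=0$, we put $\eta^*\coloneqq g\one_f$. This is well defined
by~\eqref{eq:two}. Otherwise we put $\eta^*\coloneqq\eta$. Finally, $\sigma^*$ is the sum of
$\eta^*$ over all clusters $\eta$ of $\sigma$.
\end{definition}

We call a set of edges \emph{interior} if all plaquettes of $\Z^4$ that meet it belong to $P_N$.

\begin{lemma}\label{lem:star}
Let $\sigma,\sigma'\in\Sigma_N$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{s1} $W_\gamma(\sigma)=W_\gamma(\sigma^*)$.
\item\label{s2} If $\sigma$ and $\sigma'$ are separated, then
$(\sigma+\sigma')^*=\sigma^*+(\sigma')^*$.
\item\label{s3} If $\sigma$ vanishes on $e$ and on its neighbors, then $\sigma^*_e=0$.
\item\label{s4} If $\supp\sigma$ is interior and $d\sigma=d(g\one_f)$, then $\sigma^*=g\one_f$.
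\end{enumerate}
\end{lemma}

\begin{proof}
The form $\sigma-\sigma^*$ is closed and the box is simply connected, so $\sigma-\sigma^*$ sums
to zero along $\gamma$. This is~\ref{s1}. For~\ref{s2}, the clusters of $\sigma+\sigma'$ are
those of $\sigma$ and those of $\sigma'$. In~\ref{s3}, no cluster is nonzero at $e$ or
frustrates a plaquette containing $e$. In~\ref{s4}, the clusters frustrate disjoint sets of
plaquettes, at most six in total. By Lemma~\ref{lem:six}, all clusters but at most one are
closed. The closed ones are replaced by $0$, and the remaining one, which is present when
$g\neq0$, is replaced by $g\one_f$.
\end{proof}

\section{Cancellation on a single cluster}\label{sec:cancel}

Fix $i\in\{1,\dots,\ell\}$ and write $e\coloneqq e_i$. For a connected set $C\subseteq E_N$
containing $e$, let $m\coloneqq|C|-1$ and
\[
\Omega_C\coloneqq\bigl\{(\sigma,\tau)\in\Sigma_N\times\Sigma_N^0\colon
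\{e\}\cup\supp\sigma\cup\supp\tau=C\bigr\}.
\]
The cost of the $i$th replacement will be expressed through the sums
\begin{equation}\label{eq:I}
I_i(C)\coloneqq\sum_{(\sigma,\tau)\in\Omega_C}w(\sigma)w(\tau)
\bigl(\rho(\sigma^*_e)-\theta(\tau_e)\bigr)\,\Theta(\tau)\prod_{j<i}\rho(\sigma^*_{e_j}),
\qquad
\Theta(\tau)\coloneqq\prod_{j>i,\ e_j\in C}\theta(\tau_{e_j}).
\end{equation}

\begin{proposition}\label{prop:cancel}
If $N$ is large enough, depending on $\gamma$, $\beta$, and $\kappa$, then for all $i$ and $C$,
\[
|I_i(C)|\leq5\,b^6\delta\,2^mq^{\max(m,2)}.
\]
\end{proposition}

\begin{proof}
For forms $\sigma$ and $\tau$, put
$v(\sigma,\tau)\coloneqq\prod_{f\in C\smallsetminus\{e\}}k(\sigma_f)k(\tau_f)$. In the upper
bounds below we forget all closedness constraints and sum over each edge separately. An edge
$f\in C\smallsetminus\{e\}$ has $(\sigma_f,\tau_f)\neq(0,0)$, so its factor in $v$ sums to $q$.
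In particular,
\begin{equation}\label{eq:free}
\sum_{(\sigma,\tau)\in\Omega_C}v(\sigma,\tau)k(\sigma_e)k(\tau_e)\leq(1+q)q^m .
\end{equation}
Take $N$ so large that every non-interior $C$ has $m\geq2$ and $2^mb^6\delta\geq1$. For such
$C$, the bound $|I_i(C)|\leq2(1+q)q^m$ from~\eqref{eq:free} suffices. From now on, $C$ is
interior.

\smallskip
\emph{One or two edges.} If $m\leq1$, then $\tau=0$ by~\eqref{eq:two}. For $m=0$, we get
from~\eqref{eq:theta} that
\[
I_i(C)=\sum_{g\in G}h(g)^6k(g)\bigl(\rho(g)-\theta(0)\bigr)=0 .
\]
For $m=1$, the terms with $\sigma_e=0$ have $\sigma^*=\sigma$, so they contribute at most
$ab^6|1-\theta(0)|\leq2a^2b^7$ in absolute value. The terms with $\sigma_e\neq0$ have at least
ten frustrated plaquettes, and also contribute at most $2a^2b^7$. Hence
$|I_i(C)|\leq4a^2b^7\leq b^6\delta q^2$.

\smallskip
Now let $m\geq2$. Write $I_i(C)=I'+I''$, where $I'$ consists of the terms with
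$\sigma=\eta+g\one_e$ for some closed $\eta$ and some $g\in G$.

\smallskip
\emph{The terms of $I''$.} Here $d\sigma\neq0$. By Lemma~\ref{lem:six}, either at least seven
plaquettes are frustrated, or $d\sigma=d(g\one_f)$ with $g\neq0$ and $f\neq e$. In the second
case $\sigma^*_e=0$ by Lemma~\ref{lem:star}\ref{s4}, so
$|\rho(\sigma^*_e)-\theta(\tau_e)|\leq\delta$. In both cases, the product of
$|\rho(\sigma^*_e)-\theta(\tau_e)|$ and the plaquette weights is at most $2b^6\delta$.
By~\eqref{eq:free},
\begin{equation}\label{eq:I2}
|I''|\leq2b^6\delta(1+q)q^m .
\end{equation}

\emph{The terms of $I'$.} The pair $(\eta,g)$ is determined by $\sigma$, and $(\eta,\tau)$ ranges
over the pairs of closed forms in $\Omega_C$. Write $s\coloneqq\eta_e$, $t\coloneqq\tau_e$, and
$v\coloneqq v(\eta,\tau)$. We have $\sigma^*=g\one_e$ by Lemma~\ref{lem:star}\ref{s4}, so the
product over $j<i$ in~\eqref{eq:I} equals $1$. Also, $w(\sigma)w(\tau)=v\,h(g)^6k(g+s)k(t)$.
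Summing over $g$ with~\eqref{eq:theta} gives
\[
I'=\sum_{(\eta,\tau)}v\,\bigl(k(s)+u(s)\bigr)k(t)\bigl(\theta(s)-\theta(t)\bigr)\Theta(\tau).
\]
Exchanging $\eta$ and $\tau$ preserves both $v$ and the range of summation. Therefore
\begin{equation}\label{eq:swap}
\sum_{(\eta,\tau)}v\,k(s)k(t)\bigl(\theta(s)-\theta(t)\bigr)=0 .
\end{equation}
Subtracting~\eqref{eq:swap}, we obtain
\[
I'=\sum_{(\eta,\tau)}v\,\bigl(\theta(s)-\theta(t)\bigr)
\Bigl(u(s)k(t)\,\Theta(\tau)+k(s)k(t)\bigl(\Theta(\tau)-1\bigr)\Bigr).
\]
Since $\Theta$ has at most $m$ factors, Lemma~\ref{lem:theta} gives $|\Theta|\leq1$ and
$|\Theta-1|\leq m\delta$. It also gives
\[
|\theta(s)-\theta(t)|\leq2\delta
\qquad\text{and}\qquad
k(s)k(t)\,|\theta(s)-\theta(t)|\leq2u(s)k(t)+2k(s)u(t).
\]
We use the first of these for the first term in the bracket, and the second for the second. As
$\sum_{s,t\in G}u(s)k(t)\leq(1+q)b^6$, we find that
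\begin{equation}\label{eq:I1}
|I'|\leq(2+4m)\,b^6\delta(1+q)q^m .
\end{equation}
Add~\eqref{eq:I2} and~\eqref{eq:I1}, and note that $4(m+1)(1+q)\leq5\cdot2^m$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $N$ be as in Proposition~\ref{prop:cancel}, and let $\sigma\sim\mu_{N,\beta,\kappa}$ and
$\tau\sim\mu_{N,\infty,\kappa}$ be independent. For $0\leq i\leq\ell$, define
\[
F_i\coloneqq\E\Bigl[\,\prod_{j\leq i}\rho(\sigma^*_{e_j})\prod_{j>i}\theta(\tau_{e_j})\Bigr].
\]
Then $F_0=\E[\prod_{e\in\gamma}\theta(\tau_e)]$, and $F_\ell=\E[W_\gamma(\sigma)]$ by
Lemma~\ref{lem:star}\ref{s1}.

Fix $i\geq1$. We split $F_i-F_{i-1}$ according to the component $C$ of $e_i$ in
$\{e_i\}\cup\supp\sigma\cup\supp\tau$. Let $A_C$ be the set of pairs in
$\Sigma_N\times\Sigma_N^0$ that vanish on $C$ and on all neighbors of its edges.
By~\eqref{eq:factor}, the pairs with component $C$ are exactly the sums of a pair in $\Omega_C$
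and a pair in $A_C$. This decomposition is unique, and the weights multiply. By
Lemma~\ref{lem:star}\ref{s2} and~\ref{s3}, the form $\sigma^*$ is the sum of the contributions
of the two parts, and the second part contributes nothing at $e_i$. Hence
\[
F_i-F_{i-1}=\sum_{C}I_i(C)\;
\E\Bigl[\one_{\{(\sigma,\tau)\in A_C\}}\prod_{j<i}\rho(\sigma^*_{e_j})
\prod_{j>i,\ e_j\notin C}\theta(\tau_{e_j})\Bigr].
\]
With $m=|C|-1$, the last product has at least $\ell-i-m$ factors, so the expectation has modulus
at most $r^{\ell-i-m}$. We have $q^{\max(m,2)}\leq(150q)^2\,150^{-m}$ and $2/(150r)\leq1/72$.
Proposition~\ref{prop:cancel} and Lemma~\ref{lem:count} therefore give
\[
|F_i-F_{i-1}|\leq5\,b^6\delta\,(150q)^2\,r^{\ell-i}\sum_C72^{-m}
\leq10^6a^2b^6\delta\,r^{\ell-i}.
\]
Since $\sum_{i=1}^\ell r^{\ell-i}\leq1/\alpha_5$, we conclude that
$|F_\ell-F_0|\leq10^6a^2b^6\delta/\alpha_5=10^6\varepsilon_1a\delta$. Letting $N\to\infty$
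completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:Z2}}

For $n=2$ we have $a=e^{-4\kappa}$ and $b=e^{-4\beta}$, and the assumption $3\beta\geq2\kappa$
says that $b\leq a^{2/3}$. Moreover,
\[
\theta(t)=\frac{1-y_t}{1+y_t},\qquad\text{where }\; y_0\coloneqq ab^6
\;\text{ and }\; y_1\coloneqq b^6/a\leq1 .
\]
Each quotient in the definition of $\alpha_5$ has the form $(1-y)/(1+y)$ with
$y_0\leq y\leq1/y_0$. Hence $\alpha_5\geq2y_0/(1+y_0)\geq y_0$, that is, $\varepsilon_1\leq1$.
We also have $a\alpha_4\leq2ay_1=2b^6\leq2\alpha_2$ and $ab\leq\alpha_2$. So
Theorem~\ref{thm:main} gives
\[
\bigl|\langle W_\gamma\rangle_{\beta,\kappa}-\Upsilon_{\gamma,\beta,\kappa}\bigr|
\leq3\cdot10^6\alpha_2 .
\]
It remains to compare $\Upsilon_{\gamma,\beta,\kappa}$ with
$\widetilde\Upsilon_{\gamma,\beta,\kappa}
=\langle\prod_{e\in\gamma}\exp(-2y_{\sigma_e})\rangle_{\infty,\kappa}$. For $0\leq y\leq1$,
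\[
\max(0,1-2y)\leq\frac{1-y}{1+y}\leq e^{-2y}\leq1-2y+2y^2 .
\]
Thus all factors of the two products lie in $[0,e^{-2y_0}]$, and corresponding factors differ by
at most $2y_1^2$. Replacing them one at a time, and using $y_0\leq1/2$, we get
\[
\bigl|\Upsilon_{\gamma,\beta,\kappa}-\widetilde\Upsilon_{\gamma,\beta,\kappa}\bigr|
\leq2y_1^2\,\ell\,e^{-2y_0(\ell-1)}
\leq\frac{2y_1^2}{1-e^{-2y_0}}
\leq\frac{2y_1^2}{y_0}
=\frac{2b^6}{a^3}\leq2ba^{1/3}\leq2\alpha_2 .
\]
Since $\alpha_2=e^{-4(\beta+\kappa/6)}$, the theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor:FLV}}

The function $\alpha_0$ is decreasing, so~\ref{A3} gives $a<1/648$ and~\ref{A2} gives
$\alpha_2<1/5$. Since $\alpha_4\leq2$,
\[
ab\leq\alpha_2
\qquad\text{and}\qquad
a\alpha_4\leq a\sqrt{2\alpha_4}=\sqrt2\,\varepsilon_3\alpha_2^3\leq\varepsilon_3\alpha_2 .
\]
By Theorem~\ref{thm:main}, the left-hand side of~\eqref{eq:FLVn} is at most
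$10^6\varepsilon_1(1+\varepsilon_3)\alpha_2$, and it is trivially at most $2$. Now
$0\leq\nu\leq1/3$, and $\min(1,y)\leq y^\nu$ for $y>0$. This proves~\eqref{eq:FLVn}. In the same
way, Theorem~\ref{thm:Z2} bounds the left-hand side of~\eqref{eq:FLV2} by
$2(2\cdot10^6\alpha_2)^{2/7}\leq200\,\alpha_2^{2/7}$.

Finally, we compare constants. In~\cite{FLV}, the constant in~\eqref{eq:FLVn} is $K=2M^\nu$,
where $M$ is a sum of nonnegative terms. Two of them are
$2C_0^{(25)}\varepsilon_1^4$ and $\sqrt{C_{c,1}}\,\varepsilon_1\varepsilon_3$, and the
definitions given there show that $C_0^{(25)}\geq5^{25}$ and $C_{c,1}\geq18^{13}$. As
$\varepsilon_1\geq1/2$ by Lemma~\ref{lem:theta}, we have
$M\geq10^6\varepsilon_1(1+\varepsilon_3)$, and so $K'\leq K$. The constant given in~\cite{FLV}
for~\eqref{eq:FLV2} is at least $(C_0^{(25)})^{1/3}>200$. \qed

\end{document}
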